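\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Pad\'e approximants to random power series]{Poles and zeros of Pad\'e approximants to power series with independent identically distributed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a power series $f(z)=\sum_{j\geq 0}\xi_jz^j$ with non-degenerate independent identically distributed complex coefficients. Experiments going back to Froissart (1969) suggest that the poles and the zeros of its Pad\'e approximants spread uniformly over the unit circle, whatever the law of the coefficients. We prove that for the diagonal approximants this happens almost surely if and only if $\E\log(1+|\xi_0|)<\infty$. Under the same condition the approximants converge to $f$ in capacity in the unit disk. The coefficients may be discrete, and a deterministic meromorphic signal may be added to $f$.
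\end{abstract}
\maketitle

\section{Statement of the result}\label{sec:result}

A Pad\'e form of type $(m,n)$ for a power series $f$ is a pair of polynomials $(P,Q)$ with
$$
\deg P\leq m,\qquad \deg Q\leq n,\qquad Q\not\equiv 0,\qquad Qf-P=O(z^{N}),\quad N=m+n+1.
$$
Such a pair always exists, and the Pad\'e approximant $R_{m,n}=P/Q$ does not depend on its choice; see~\cite{baker}. By theorems of Nuttall, Pommerenke and Stahl, the diagonal approximants $R_{n,n}$ converge in capacity when the singularities of $f$ form a set of capacity zero~\cite{pommerenke,stahl}. For a general holomorphic function in a disk they need not converge even in measure~\cite{lubinsky83,rakhmanov}.

Froissart~\cite{froissart} added random noise to the coefficients of a rational function and computed the approximants; see also~\cite{gilewicz}. He found, besides the true poles, many pole--zero pairs, now called Froissart doublets, gathered along the circle of convergence of the noise. Bessis and Perotti~\cite{bessis} gave numerical evidence that, as the order grows, the poles and zeros become uniformly distributed on this circle regardless of the type of noise. We prove this for independent identically distributed (i.i.d.)\ noise with an arbitrary law.

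Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ complex random variables which are not a.s.\ constant. Let $f_0$ be a deterministic meromorphic function in the unit disk $\DDD$ with $p<\infty$ poles, none of them at $0$. The case $f_0=0$ is allowed. Put
$$
f(z)=f_0(z)+\sum_{j=0}^\infty \xi_jz^j .
$$
Let $\mu^\infty_{m,n}$ and $\mu^0_{m,n}$ be the counting measures of the poles and of the zeros of $R_{m,n}$ in $\C$. Multiplicities are taken into account throughout. We write $\nu$ for the uniform probability measure on the unit circle and $\capa$ for the logarithmic capacity.

\begin{theorem}\label{theo:main}
Assume that $\E\log(1+|\xi_0|)<\infty$. With probability one, the following holds along every sequence of pairs $(m,n)$ with $m\to\infty$ and $n\geq p$.
\begin{enumerate}
\item[(a)] If $m=O(n)$, then $\frac1n\mu^\infty_{m,n}\to\nu$ weakly.
\item[(b)] If $n=O(m)$, then $\frac1m\mu^0_{m,n}\to\nu$ weakly.
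\item[(c)] $\frac1N\log|f-R_{m,n}|\to\log|z|$ in $L^1_{\mathrm{loc}}(\DDD)$. Moreover, for all $\rho<1$ and $\delta>0$,
$$
\capa\left\{z: |z|\leq\rho,\ |f(z)-R_{m,n}(z)|>e^{\delta N}|z|^N\right\}\to0.
$$
\end{enumerate}
\end{theorem}

All three parts apply to the diagonal $m=n$. In particular, all but $o(n)$ of the poles of $R_{n,n}$ can be matched with distinct zeros at distance $o(1)$. The moment condition is optimal, and a slightly stronger one gives a polynomial rate.

\begin{theorem}\label{theo:converse}
Let $f_0=0$ and $\E\log(1+|\xi_0|)=\infty$, and regard $f$ as a formal series. Almost surely, there are infinitely many $n$ for which $R_{n,n}$ has no pole in $\{|z|\leq2\}$.
\end{theorem}

\begin{theorem}\label{theo:rate}
There is an absolute constant $\alpha>0$ with the following property. If $f_0$ is rational and $\E\log^2(1+|\xi_0|)<\infty$, then a.s., for every smooth compactly supported $\varphi$,
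$$
\left|\frac1n\int\varphi\,d\mu^\infty_{n,n}-\int\varphi\,d\nu\right|+\left|\frac1n\int\varphi\,d\mu^0_{n,n}-\int\varphi\,d\nu\right|=O(n^{-\alpha}).
$$
\end{theorem}

For $n=0$ and $f_0=0$, part (b) of Theorem~\ref{theo:main} is the theorem of Ibragimov and Zaporozhets~\cite{iz} on the zeros of Kac polynomials. Gilewicz and Pindor~\cite{gilewicz_pindor} analyzed the doublets at fixed order and small noise. Two works come closest to ours. Barone~\cite{barone05,barone13} studied the mean density of the poles, and its concentration on the unit circle, for complex Gaussian noise and then for spherically distributed noise. Dostoglou and Valettas~\cite{dv} assumed a finite first moment and a linear bound on the concentration function of the coefficients. They proved that the zeros cluster uniformly at the unit circle when $m$ is large compared with $n\log n$. They also deduced from a theorem of Edrei that for fixed $m$ the poles cluster at a smaller circle, so the condition $m\to\infty$ cannot be dropped. We are not aware of an earlier almost sure limit theorem on the diagonal for any law, or of a limit theorem on the diagonal for discrete noise.

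Convergence in capacity leaves room for $o(N)$ spurious poles in a compact subset of $\DDD$. We do not decide whether some subsequence of $R_{n,n}$ converges locally uniformly. This is the assertion of the Baker--Gammel--Wills conjecture, which is false for general functions~\cite{lubinsky03}.

We follow the scheme by which Kabluchko~\cite{kabluchko} compared the zeros and the poles of the logarithmic derivative of a polynomial with i.i.d.\ roots. It starts from the distributional identity
\begin{equation}\label{eq:laplace}
\frac1{2\pi}\Delta\log|G|=\sum_{G(z)=0}\delta_z ,
\end{equation}
valid for holomorphic $G\not\equiv0$. Because of~\eqref{eq:laplace}, one only needs $\log|G|$ up to an error $o(N)$. Anti-concentration gives the lower bound at individual points, and subharmonicity turns it into an integral bound. In~\cite{kabluchko} the value at a point is a sum of independent terms. Here $Q(z)$ is an $n\times n$ determinant in the $\xi_j$, so a different anti-concentration estimate is needed. We prove that a random Toeplitz matrix with slightly more rows than columns has no exponentially small singular value (Lemma~\ref{lem:invert}). The proof is a stable version of the uniqueness argument for Pad\'e approximants, whose exact form also underlies Massey's work on linear complexity~\cite{massey}. The idea of controlling the coordinates of a null vector through rectangular submatrices is taken from Rudelson and Vershynin~\cite{rv}.

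\section{Proof}

\subsection{Method of proof}\label{subsec:method}
Let $\lambda$ be the Lebesgue measure on $\C$, let $\DDD_t=\{|z|<t\}$ and $\log_+x=\max(\log x,0)$. For a power series $g=\sum_{j\geq0}g_jz^j$ put
$$
\|g\|=\sum_{j}|g_j|,\qquad [g]_k=\sum_{j<k}g_jz^j,
$$
with $g_j=0$ for $j<0$. Then $|g|\leq\|g\|$ on $\DDD$, and $\|[g\tilde g]_k\|\leq\|[g]_k\|\,\|[\tilde g]_k\|$.

Until Section~\ref{subsec:converse} we assume that $\E\log(1+|\xi_0|)<\infty$. Let $S$ be the polynomial of degree $p$ with $S(0)=1$ whose zeros are the poles of $f_0$, and put
$$
h=Sf=\sum_{j\geq0}a_jz^j.
$$
By the Borel--Cantelli lemma, $h$ is a.s.\ holomorphic in $\DDD$. Hence
\begin{equation}\label{eq:growth}
\log_+\|[h]_N\|=o(N)\quad\text{a.s.}
\end{equation}
The difference $a_j-\xi_j$ is a function of $\xi_0,\ldots,\xi_{j-1}$, and these variables generate the same $\sigma$-field as $a_0,\ldots,a_{j-1}$. Since $\xi_0$ is non-degenerate, there are $r_0\in(0,1]$ and $\kappa\in(0,1)$ such that
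\begin{equation}\label{eq:nondeg}
\sup_{w\in\C}\P\left[|a_j-w|\leq r_0\,\middle|\,a_0,\ldots,a_{j-1}\right]\leq\kappa,\qquad j\geq0.
\end{equation}
In particular, $h\not\equiv0$ a.s. For integers $m\in\Z$, $n\geq0$ and $N\geq1$, not necessarily related by $N=m+n+1$, define
$$
\sigma(m,n,N)=\min\left\{\sum_{m<l<N}|(Qh)_l|:\ \deg Q\leq n,\ \|Q\|=1\right\}.
$$
This is the $\ell^1$-version of the least singular value of the Toeplitz matrix $(a_{l-j})$, where $m<l<N$ and $0\leq j\leq n$. All the probability in the proof of Theorem~\ref{theo:main} is contained in the next lemma and its corollary.

\begin{lemma}\label{lem:invert}
There is an absolute constant $\beta\geq2$ with the following property. Let $0<\eps\leq\frac1{100}$ and suppose that $T:=\eps^\beta N\geq\log(4N/r_0)$. If $m\geq-1$, $n\geq0$ and $m+n+1\leq(1-2\eps)N$, then
$$
\P\left[\sigma(m,n,N)\leq e^{-\eps N},\ \|[h]_N\|\leq e^T\right]\leq N^2\kappa^T .
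$$
\end{lemma}

We call $N$ \emph{$\eps$-good} if $\|[h]_{2N}\|\leq e^{\eps N}$ and
\begin{equation}\label{eq:good}
\sigma(m',n',N')>e^{-\eps N'}
\end{equation}
for all $m'\geq-1$, $n'\geq0$ and $N/2\leq N'\leq2N$ such that $m'+n'+1\leq(1-2\eps)N'$.

\begin{corollary}\label{cor:good}
Almost surely, for every rational $\eps\in(0,\frac1{100}]$, all large $N$ are $\eps$-good. Under the assumptions of Theorem~\ref{theo:rate}, a.s.\ all large $N$ are $N^{-1/(3\beta)}$-good.
\end{corollary}
\begin{proof}
Let $\eps$ be either constant or equal to $N^{-1/(3\beta)}$. For large $N$, Lemma~\ref{lem:invert} and a union bound over $(m',n',N')$ give
$$
\P\left[N\text{ is not $\eps$-good},\ \log\|[h]_{2N}\|\leq\eps^\beta N/2\right]\leq(2N)^5\kappa^{\eps^\beta N/2}.
$$
The right-hand side is summable in $N$. It remains to check that a.s.\ $\log\|[h]_{2N}\|\leq\eps^\beta N/2$ for large $N$. For constant $\eps$ this follows from~\eqref{eq:growth}. In the setting of Theorem~\ref{theo:rate}, the coefficients of $Sf_0$ grow at most polynomially, and a.s.\ $\log(1+|\xi_j|)\leq\sqrt j$ for large $j$. So $\log_+\|[h]_{2N}\|=O(\sqrt N)$, while $\eps^\beta N=N^{2/3}$.
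\end{proof}

The second lemma is deterministic. In it, $h\not\equiv0$ is a fixed realization which is holomorphic in $\DDD$.

\begin{lemma}\label{lem:potential}
There are absolute constants $C$ and $\eps_1\in(0,\frac1{100}]$, and numbers $N_0=N_0(h,p)$ and $m_0=m_0(h,p,\eps)$, with the following property. Let $(P,Q)$ be a Pad\'e form of type $(m,n)$ for $f$, with $\|Q\|=1$ and $n\geq p$. Suppose that $N=m+n+1\geq N_0$ is $\eps$-good, where $N^{-1/2}\leq\eps\leq\eps_1$. If $m\geq5\eps N$, then for all $t\geq1$,
\begin{align}
\int_{\DDD_t}\bigl|\log|Q|-n\log_+|z|\bigr|\,d\lambda&\leq Ct^4\eps N,\label{eq:potQ}\\
\int_{\DDD_t}\bigl|\log|SP|-(m+p)\log_+|z|\bigr|\,d\lambda&\leq Ct^4\eps N.\label{eq:potP}
\end{align}
The bound~\eqref{eq:potQ} also holds if $m_0\leq m<5\eps N$.
\end{lemma}

Let us deduce parts (a) and (b) of Theorem~\ref{theo:main}, and Theorem~\ref{theo:rate}. Fix a realization as in Corollary~\ref{cor:good}, a rational $\eps\leq\eps_1$, and a smooth compactly supported $\varphi$. Let $m$ be large. Then $P\not\equiv0$, since $P\equiv0$ would force $f=O(z^{m+1})$. Dividing $P$ and $Q$ by a common factor which does not vanish at $0$ gives another Pad\'e form. So we may assume that their greatest common divisor is $z^\ell$, and that $\|Q\|=1$. Since $\frac1{2\pi}\Delta\log_+|z|=\nu$, formulas~\eqref{eq:laplace} and~\eqref{eq:potQ} give
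$$
\int\varphi\,d\mu^\infty_{m,n}+\ell\varphi(0)-n\int\varphi\,d\nu=\frac1{2\pi}\int\bigl(\log|Q|-n\log_+|z|\bigr)\Delta\varphi\,d\lambda=O(\eps N).
$$
The implied constant depends only on $\varphi$. Taking $\varphi\geq0$ supported in $\DDD$ with $\varphi(0)=1$, we see that $\ell=O(\eps N)$. Therefore
\begin{equation}\label{eq:final}
\int\varphi\,d\mu^\infty_{m,n}=n\int\varphi\,d\nu+O(\eps N),\qquad
\int\varphi\,d\mu^0_{m,n}=m\int\varphi\,d\nu+O(\eps N).
\end{equation}
The second relation follows in the same way from~\eqref{eq:potP} if $m\geq5\eps N$, and is trivial otherwise. Since $\eps$ is arbitrarily small, we obtain vague convergence in (a) and (b). The normalized measures have mass at most $1$ and the limit has mass $1$, so the convergence is weak. For Theorem~\ref{theo:rate}, take $m=n$ and $\eps=N^{-1/(3\beta)}$. Then $m\geq5\eps N$ for large $n$, and~\eqref{eq:final} gives the claim with $\alpha=1/(3\beta)$.

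The two lemmas are proved in Sections~\ref{subsec:invert} and~\ref{subsec:potential}. Part (c) and Theorem~\ref{theo:converse} are proved after that.

\subsection{Proof of Lemma~\ref{lem:invert}}\label{subsec:invert}
We use subharmonicity through the following standard inequality of Harnack type.

\begin{lemma}\label{lem:harnack}
Let $G\not\equiv0$ be holomorphic in an open disk $B$, with $|G|\leq M$ there. If $z_0$ lies in the closed concentric disk of half the radius, then
$$
\frac1{\lambda(B)}\int_B\log\frac M{|G|}\,d\lambda\leq9\log\frac M{|G(z_0)|}.
$$
\end{lemma}
\begin{proof}
We may take $B=\DDD$. The function $V=\log(M/|G|)$ is non-negative and superharmonic. The automorphism $\psi(z)=(z-z_0)/(1-\bar z_0z)$ satisfies $|\psi'|\geq(1-|z_0|)/(1+|z_0|)\geq\frac13$ on $\DDD$. Hence
$$
V(z_0)\geq\frac1\pi\int_\DDD V\circ\psi^{-1}\,d\lambda=\frac1\pi\int_\DDD V|\psi'|^2\,d\lambda\geq\frac1{9\pi}\int_\DDD V\,d\lambda. \qedhere
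$$
\end{proof}

We first exclude approximate null vectors $Q$ whose initial coefficients are not all tiny. The point is that two series which have the same beginning, and which both admit such a vector, must nearly agree in many further coefficients. No union bound over $Q$ is needed.

\begin{lemma}\label{lem:step}
Let $T\geq\log(4N/r_0)$. Let $m\in\Z$, $n\geq0$ and $N'\leq N$ be integers. Put
$$
k=\begin{cases}m+n+1,&m\geq0,\\0,&m<0,\end{cases}\qquad L=N'-k,\qquad s=\lfloor L/400\rfloor .
$$
Suppose that $K\leq L/2$ and $K^3\geq10^4TN^2$. Let $A$ be the event that $\|[h]_{N'}\|\leq e^T$ and that some polynomial $Q$ satisfies
\begin{equation}\label{eq:null}
\deg Q\leq n,\qquad\|Q\|=1,\qquad\sum_{m<l<N'}|(Qh)_l|\leq e^{-K},
\end{equation}
together with $\|[Q]_s\|\geq e^{-K/400}$. Then $\P[A]\leq N\kappa^T$.
\end{lemma}
\begin{proof}
Put $\tau=K/L\leq\frac12$. Since $K\leq L\leq N$, we have
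\begin{equation}\label{eq:sizes}
K\geq\tau^2K\geq10^4T,\qquad T\geq\max\{1,\log N,\log(1/r_0)\}.
\end{equation}
Let $\mathcal C$ be a set of $\lceil4\pi/\tau\rceil\leq N$ equally spaced points on the circle $|z|=1-\tau$. Every point of this circle is within $\tau/4$ of $\mathcal C$.

If $\|[Q]_s\|\geq e^{-K/400}$, then some coefficient of $Q$ with index less than $s$ has modulus at least $e^{-K/400}/N$. Also, $(1-\tau)^s\geq e^{-2\tau s}\geq e^{-2K/400}$. By Cauchy's inequality on the circle $|z|=1-\tau$, there is $c\in\mathcal C$ with
\begin{equation}\label{eq:large}
\max_{|z-c|\leq\tau/4}|Q(z)|\geq e^{-3K/400}/N .
\end{equation}
For $c\in\mathcal C$, let $H_c$ be the set of polynomials of degree less than $N'$ and of norm at most $e^T$ which, when substituted for $h$, admit some $Q$ satisfying~\eqref{eq:null} and~\eqref{eq:large}. This set is closed. On $A$ we have $[h]_{N'}\in H_c$ for some $c$. So it is enough to prove that $\P[[h]_{N'}\in H_c]\leq\kappa^T$ for each $c$.

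Take $h_1,h_2\in H_c$ with $[h_1]_k=[h_2]_k$, and write $h_1-h_2=z^kg$. We claim that
\begin{equation}\label{eq:claim}
|g_j|\leq r_0\qquad\text{for }0\leq j<\lceil T\rceil.
\end{equation}
We may assume that $g\not\equiv0$. Let $Q_1,Q_2$ be the polynomials associated with $h_1,h_2$, and let $P_i=[Q_ih_i]_{m+1}$. Thus $P_i=0$ if $m<0$, and in all cases $\|[Q_ih_i-P_i]_{N'}\|\leq e^{-K}$. We have
$$
z^kQ_1Q_2g=(Q_2P_1-Q_1P_2)+Q_2(Q_1h_1-P_1)-Q_1(Q_2h_2-P_2).
$$
The first bracket contains no power $z^l$ with $l\geq k$. Comparing the coefficients with indices $k\leq l<N'$, we get $\|[Q_1Q_2g]_L\|\leq2e^{-K}$. Moreover, $\|Q_1Q_2g\|\leq\|g\|\leq2e^T$. Let $B$ be the disk with center $c$ and radius $\tau/2$. On $B$ we have $|z|\leq1-\tau/2$, and hence
\begin{equation}\label{eq:product}
|Q_1(z)Q_2(z)g(z)|\leq2e^{-K}+2e^T|z|^L\leq4e^{T-K/2}.
\end{equation}
By~\eqref{eq:large} and Lemma~\ref{lem:harnack} with $M=1$, the mean of $\log(1/|Q_i|)$ over $B$ is at most $9(3K/400+\log N)$. Taking logarithms in~\eqref{eq:product}, averaging over $B$ and using~\eqref{eq:sizes}, we obtain
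$$
\frac1{\lambda(B)}\int_B\log\frac{2e^T}{|g|}\,d\lambda\geq\frac K2-\log2-18\left(\frac{3K}{400}+\log N\right)\geq\frac K3 .
$$
The integrand is non-negative on $\DDD$, and $\lambda(B)=\pi\tau^2/4$. So its mean over $\DDD$ is at least $\tau^2K/12$. A second application of Lemma~\ref{lem:harnack}, now in $\DDD$, yields
$$
\log\frac{2e^T}{|g(z)|}\geq\frac{\tau^2K}{108}\geq90T\qquad\text{for all }|z|\leq\tfrac12 .
$$
By Cauchy's inequality, $|g_j|\leq2^{j+1}e^{-89T}\leq e^{-T}\leq r_0$ for $j<\lceil T\rceil$. This proves~\eqref{eq:claim}.

Now condition on $a_0,\ldots,a_{k-1}$. If no element of $H_c$ begins with these coefficients, then $[h]_{N'}\notin H_c$. Otherwise fix one such element $h_2$. By~\eqref{eq:claim}, the event $[h]_{N'}\in H_c$ forces each of the next $\lceil T\rceil\leq L$ coefficients of $h$ into a prescribed closed disk of radius $r_0$. By repeated use of~\eqref{eq:nondeg}, this has conditional probability at most $\kappa^T$.
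\end{proof}

We can now prove Lemma~\ref{lem:invert}. If the initial coefficients of $Q$ are tiny, we delete them and divide by a power of $z$. This gives a problem of the same form with a weaker threshold. We show that $O(\log(1/\eps))$ such reductions suffice.

Start with $(m_0,n_0,N_0)=(m,n,N)$; this notation is local to the present proof. Given $(m_i,n_i,N_i)$, let $L_i$ and $s_i$ be the numbers $L$ and $s$ attached to this triple in Lemma~\ref{lem:step}. If $s_i>n_i$, stop and put $I=i$. Otherwise let
$$
(m_{i+1},n_{i+1},N_{i+1})=(m_i-s_i,\ n_i-s_i,\ N_i-s_i).
$$
If $m_i\geq0$, then $L_i=(N-m-n-1)+(m-m_i)$. If $m_i<0$, then $L_i=N_i\geq N-n\geq N-m-n-1$, because $n_i\geq0$ and $m\geq-1$. In both cases
\begin{equation}\label{eq:Li}
2\eps N\leq L_i\leq N .
\end{equation}
Since $\eps^2N\geq T\geq1$, we have $\eps N\geq100$. The value of $\beta$ chosen below is at least $3$, so in fact $\eps N\geq10^4$. Thus $s_i\geq L_i/800$ and $s_i\geq1$, and the procedure stops with $I\leq n<N$.

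As long as $m_{i+1}\geq0$ we have $L_{i+1}=L_i+s_i\geq(1+\frac1{800})L_i$. Once $m_i<0$ we have $L_{i+1}=L_i-s_i\leq(1-\frac1{800})L_i$. By~\eqref{eq:Li}, each of the two phases has $O(\log(1/\eps))$ steps, with an absolute constant. Hence there is an absolute constant $C_1\geq1$ such that
$$
K_i:=500^{-i}\eps N\geq\eps^{C_1}N,\qquad0\leq i\leq I.
$$
Choose $\beta=3C_1+2$. Then $K_i^3/N^2\geq\eps^{-2}T\geq10^4T$, and $K_i\leq L_i/2$ by~\eqref{eq:Li}. So Lemma~\ref{lem:step} applies to $(m_i,n_i,N_i)$ and $K_i$. Denote the corresponding event by $A_i$.

Suppose that $\|[h]_N\|\leq e^T$, that $\sigma(m_i,n_i,N_i)\leq e^{-K_i}$, and that $A_i$ does not occur. Let $Q$ attain the minimum in the definition of $\sigma(m_i,n_i,N_i)$. Then $\|[Q]_{s_i}\|<e^{-K_i/400}$. This is impossible for $i=I$, where $[Q]_{s_i}=Q$. For $i<I$ write $Q=[Q]_{s_i}+z^{s_i}\tilde Q$. Then $\deg\tilde Q\leq n_{i+1}$ and $\|\tilde Q\|\geq\frac12$. Testing with $\tilde Q/\|\tilde Q\|$ and using $K_i\geq10^4T$, we get
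$$
\sigma(m_{i+1},n_{i+1},N_{i+1})\leq2\left(e^{-K_i}+e^{T-K_i/400}\right)\leq e^{-K_i/500}=e^{-K_{i+1}}.
$$
By induction, the event in Lemma~\ref{lem:invert} is contained in $A_0\cup\ldots\cup A_I$. Its probability is at most $(I+1)N\kappa^T\leq N^2\kappa^T$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:potential}}\label{subsec:potential}
We begin with a quantitative criterion of Jentzsch--Szeg\H o type; compare~\cite{bss}.

\begin{lemma}\label{lem:js}
Let $G$ be a polynomial of degree at most $d$, and let $G^*(z)=z^dG(1/z)$. Suppose that $\|G\|\leq e^\Lambda$, and that the maxima of $|G|$ and of $|G^*|$ over $\{|z|\leq\frac12\}$ are both at least $e^{-\Lambda}$. Then, for $t\geq1$,
$$
\int_{\DDD_t}\bigl|\log|G|-d\log_+|z|\bigr|\,d\lambda\leq38\pi t^4\Lambda .
$$
\end{lemma}
\begin{proof}
Lemma~\ref{lem:harnack} gives $\int_\DDD(\Lambda-\log|G|)\,d\lambda\leq18\pi\Lambda$, where the integrand is non-negative. Hence $\int_\DDD|\log|G||\,d\lambda\leq19\pi\Lambda$. The same holds for $G^*$. For $|z|>1$ we have $\log|G(z)|-d\log|z|=\log|G^*(1/z)|$. Substituting $w=1/z$ in the integral over $1<|z|<t$ costs a factor of at most $t^4$.
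\end{proof}

Let $(P,Q)$ be as in Lemma~\ref{lem:potential}. Since $\eps N\geq\sqrt N$, we can choose $N_0$ so that $p\leq\eps N$ and $2N\leq e^{\eps N}$. Put
$$
\hat P=SP,\qquad\hat m=m+p,\qquad s=\lceil4\eps N\rceil\leq5\eps N .
$$
We have $Qh-\hat P=S(Qf-P)=O(z^N)$, and $\deg\hat P\leq\hat m<N$ because $n\geq p$. Consequently,
\begin{equation}\label{eq:pade}
\hat P=[Qh]_N=[Qh]_{\hat m+1},\qquad\|\hat P\|\leq e^{\eps N},\qquad(Qh)_l=0\ \text{ for }\hat m<l<N .
\end{equation}
Let $Q^*(z)=z^nQ(1/z)$ and $\hat P^*(z)=z^{\hat m}\hat P(1/z)$. We will use the following consequence of Cauchy's inequality:
\begin{equation}\label{eq:cauchy}
\text{if }\|[G]_k\|\geq e^{-3\eps N}\text{ for some }k\leq7\eps N,\text{ then }\max_{|z|=1/2}|G(z)|\geq e^{-9\eps N}.
\end{equation}
In the applications of~\eqref{eq:good} in this subsection, we have $N'-(m'+n'+1)=s-p\geq3\eps N$ and $N/2\leq N'\leq N$. So these applications are legitimate, and each gives the lower bound $e^{-\eps N}$.

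\smallskip
\emph{The last coefficients of $Q$.} We claim that $\eta:=\|[Q^*]_s\|\geq e^{-3\eps N}$. We may assume that $\eta<\frac12$, which implies $s\leq n$. Deleting the terms of degree greater than $n-s$ from $Q$ leaves a polynomial of norm at least $\frac12$. Testing with this polynomial and using~\eqref{eq:pade}, we get
$$
e^{-\eps N}<\sigma(\hat m,n-s,N)\leq2\eta e^{\eps N}.
$$
The claim follows.

\smallskip
\emph{The first coefficients of $Q$, when $m\geq5\eps N$.} We claim that $\eta:=\|[Q]_s\|\geq e^{-3\eps N}$. Again we may assume that $\eta<\frac12$, so that $s\leq n$. Write $Q=[Q]_s+z^s\tilde Q$. Since $\hat m\geq s$, testing with $\tilde Q$ gives
$$
e^{-\eps N}<\sigma(\hat m-s,n-s,N-s)\leq2\eta e^{\eps N},
$$
which proves the claim.

\smallskip
\emph{The first coefficients of $Q$, when $m_0\leq m<5\eps N$.} Let $U$ be the monic polynomial whose zeros are those of $h$ in $\{|z|\leq e^{-\eps}\}$. The function $g=U/h$ is holomorphic in a neighborhood of this disk, and
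$$
QU-\hat Pg=g\,(Qh-\hat P)=O(z^N).
$$
Take $m_0\geq\deg U$. Then $\deg(QU)<N$, so $QU=[\hat Pg]_N$. Cauchy's inequality on the circle $|z|=e^{-\eps}$ gives $\|QU\|\leq C_2Ne^{\eps N}\|\hat P\|$. Since $U$ has no zeros on the unit circle,
$$
1=\|Q\|\leq N\max_{|z|=1}|Q(z)|\leq C_3N\|QU\| .
$$
Here $C_2$ and $C_3$ depend only on $h$ and $\eps$. By~\eqref{eq:pade}, we also have $\|\hat P\|\leq e^{\eps N}\|[Q]_{\hat m+1}\|$. Thus $\|[Q]_{\hat m+1}\|\geq e^{-3\eps N}$ if $m_0$, and with it $N$, is large enough. Note that $\hat m+1\leq7\eps N$.

\smallskip
In both ranges of $m$, \eqref{eq:cauchy} now shows that Lemma~\ref{lem:js} applies to $Q$ with $d=n$ and $\Lambda=9\eps N$. This proves~\eqref{eq:potQ}.

\smallskip
\emph{The numerator.} Let $m\geq5\eps N$. By~\eqref{eq:pade},
$$
\|[\hat P^*]_s\|=\sum_{\hat m-s<l<N}|(Qh)_l|\geq\sigma(\hat m-s,n,N)>e^{-\eps N},
$$
so~\eqref{eq:cauchy} applies to $\hat P^*$. Next, $\log|h|$ is integrable over $\DDD_{1/2}$, so $\int_{\DDD_{1/2}}|\log|h||\,d\lambda\leq\eps N$ if $N_0$ is large. Together with~\eqref{eq:potQ}, this gives a point $z_0\in\DDD_{1/2}$ with $|Q(z_0)h(z_0)|\geq e^{-C_4\eps N}$, where $C_4$ is an absolute constant. The function $Qh-\hat P$ vanishes to order $N$ at $0$. By the Schwarz lemma,
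$$
|Q(z_0)h(z_0)-\hat P(z_0)|\leq\left(\tfrac23\right)^N\left(\max_{|z|=3/4}|h(z)|+e^{\eps N}\right)\leq e^{-N/3}
$$
if $N_0$ is large. Choose $\eps_1\leq1/(4C_4)$. Then $|\hat P(z_0)|\geq\frac12e^{-C_4\eps N}$ for large $N_0$. Lemma~\ref{lem:js}, applied to $\hat P$ with $d=\hat m$ and $\Lambda=(C_4+9)\eps N$, gives~\eqref{eq:potP}. \qed

\subsection{Proof of Theorem~\ref{theo:main}(c)}
Fix a realization as in Corollary~\ref{cor:good}, and a sequence of pairs $(m,n)$ with $m\to\infty$ and $n\geq p$. We keep the notation of Section~\ref{subsec:potential}. The function $W=(Qh-\hat P)/z^N$ is holomorphic in $\DDD$, and
\begin{equation}\label{eq:error}
f-R_{m,n}=z^N\frac W{SQ}.
\end{equation}
Fix $\rho\in[\frac12,1)$. For every $\rho'\in(\rho,1)$, the maximum principle bounds $|W|$ on $\{|z|\leq\rho\}$ by $(\rho')^{-N}(\max_{|z|=\rho'}|h(z)|+\|\hat P\|)$. By~\eqref{eq:pade}, and since $\rho'$ and $\eps$ are arbitrary,
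\begin{equation}\label{eq:Wupper}
\max_{|z|\leq\rho}\log_+|W(z)|=o(N).
\end{equation}
For a lower bound, fix a rational $\eps\leq\eps_1$. For large $N$ we have $\hat m+n+1=N+p\leq(1-2\eps)(N+s)$. So~\eqref{eq:pade} and~\eqref{eq:good} give
$$
\|[W]_s\|=\sum_{\hat m<l<N+s}|(Qh)_l|\geq\sigma(\hat m,n,N+s)>e^{-2\eps N}.
$$
By Cauchy's inequality, $\max_{|z|=1/4}|W(z)|\geq e^{-2\eps N}4^{-s}/s\geq e^{-10\eps N}$. Since $\eps$ is arbitrary, Lemma~\ref{lem:harnack} and~\eqref{eq:Wupper} show that $\int_{\DDD_\rho}|\log|W||\,d\lambda=o(N)$. Put $G=SQ/\|S\|$. Then $|G|\leq1$ on $\DDD$, and~\eqref{eq:potQ} implies
\begin{equation}\label{eq:G}
\int_\DDD\log\frac1{|G|}\,d\lambda=o(N).
\end{equation}
In view of~\eqref{eq:error}, this proves the convergence in $L^1_{\mathrm{loc}}(\DDD)$.

To pass to capacity, fix $\rho'\in(\rho,1)$, and let $y_1,\ldots,y_d$ be the zeros of $G$ in $\DDD_{\rho'}$. By~\eqref{eq:laplace} and~\eqref{eq:G}, we have $d=o(N)$. The Poisson--Jensen formula in $\DDD_{\rho'}$ reads
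$$
\log|G(z)|=\sum_{i=1}^d\log\left|\frac{\rho'(z-y_i)}{(\rho')^2-\bar y_iz}\right|-V(z),
$$
where $V$ is harmonic and non-negative, because $|G|\leq1$. The sum is non-positive, so $V\leq\log(1/|G|)$. By~\eqref{eq:G} and the mean value property, $V=o(N)$ uniformly on $\{|z|\leq\rho\}$. On this disk, therefore,
$$
\log|G(z)|\geq\sum_{i=1}^d\log|z-y_i|-d\log2-o(N).
$$
Combining this with~\eqref{eq:error} and~\eqref{eq:Wupper}, we see that for large $N$ the exceptional set in (c) is contained in
$$
\left\{z:\ \prod_{i=1}^d|z-y_i|\leq e^{-\delta N/2}\right\}.
$$
This set is empty if $d=0$. Otherwise its capacity equals $e^{-\delta N/(2d)}$; see~\cite[Theorem~5.2.5]{ransford}. Since $d=o(N)$, the capacity tends to $0$. \qed

\subsection{Proof of Theorem~\ref{theo:converse}}\label{subsec:converse}
Put $Y_j=\log_+|\xi_j|$ and $F(t)=\P[Y_0>t]$, so that $\E Y_0=\infty$. Let $B_n$ be the event that $Y_n\geq Y_j+2n$ for all $j\leq2n$ with $j\neq n$.

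Suppose that $B_n$ occurs. Let $Q=\sum q_jz^j$ be the denominator of a Pad\'e form of type $(n,n)$, with $\|Q\|=1$. For $1\leq i\leq n$, the equation $\sum_jq_j\xi_{n+i-j}=0$ gives $|q_i|\leq e^{-2n}$. Hence, for $|z|\leq2$,
$$
|Q(z)|\geq1-ne^{-2n}-n2^ne^{-2n}>0 .
$$
It remains to show that a.s.\ $B_n$ occurs infinitely often. This event is invariant under finite permutations of the $\xi_j$. By the Hewitt--Savage law it suffices to show that it has positive probability.

Assume first that $tF(t)\to0$. Let $B_n'\subset B_n$ be the event that $Y_n>4n$ and $Y_j\leq2n$ for all other $j\leq2n$. For large $n$ we have $\P[B_n']\geq F(4n)/2$. Thus $\sum_n\P[B_n']=\infty$, and for large $n\neq l$,
$$
\P[B_n'\cap B_l']\leq F(4n)F(4l)\leq4\,\P[B_n']\,\P[B_l'].
$$
By the Kochen--Stone lemma~\cite{ks}, these two properties imply that infinitely many $B_n'$ occur with positive probability.

Otherwise there is $c\in(0,1]$ such that $tF(t)\geq c$ for arbitrarily large $t$. Among these $t$ there are arbitrarily large ones with $F(t/2)\leq4F(t)$. Indeed, if not, then halving such a $t$ would at least double $tF(t)$ until $t$ falls below a fixed bound, and $tF(t)$ would be unbounded on a bounded interval. Take $t$ with both properties, and put $M=\lfloor c/(100F(t))\rfloor\leq t/100$. Note that $M\to\infty$ as $t\to\infty$. For $M/2<n\leq M$, consider the event that $Y_n>t$ and $Y_j\leq t/2$ for all other $j\leq2M$. These events are disjoint, the $n$th one is contained in $B_n$, and each has probability at least $F(t)(1-8MF(t))\geq F(t)/2$. Therefore
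$$
\P\Bigl[\,\bigcup_{n>M/2}B_n\Bigr]\geq\frac{MF(t)}4\geq\frac c{800}
$$
for arbitrarily large $M$. So infinitely many $B_n$ occur with probability at least $c/800$. \qed

\end{document}
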